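\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\begin{document}

\title[Strong openness with smooth multipliers]{Strong openness with smooth multipliers and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32U05, 32U25, 14F18, 13A18}
\keywords{strong openness, plurisubharmonic function, smooth multiplier, quasi-monomial valuation, volume of sublevel sets}

\begin{abstract}
In this article, we remove the holomorphy of the multiplier from the strong openness theorem. Let $\varphi$ be plurisubharmonic. On each relatively compact set there is one exponent $p>1$ such that, for every smooth function $F$, local integrability of $|F|^2e^{-\varphi}$ implies that of $|F|^2e^{-p\varphi}$. Any positive power of $|F|$ is allowed. It follows that integrability against smooth multipliers is decided by finitely many divisors on one modification. We also obtain a semicontinuity property, and the volume estimates conjectured by Demailly--Koll\'ar and Jonsson--Musta\c{t}\u{a}, for smooth multipliers.
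\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: strong openness and its effectiveness}

Throughout, $\varphi\not\equiv-\infty$ is a plurisubharmonic function on a domain $\Omega\subset\C^n$, and $\lambda_n$ is Lebesgue measure. The multiplier ideal sheaf $\I(\varphi)$ consists of the holomorphic germs $F$ with $|F|^2e^{-\varphi}$ integrable. Demailly conjectured the following statement (see \cite{Dem12}), and Guan and Zhou proved it in \cite{GZa}.

\medskip
\emph{\textbf{Strong openness:} if $F$ is holomorphic and $|F|^2e^{-\varphi}$ is integrable near a point, then so is $|F|^2e^{-p\varphi}$ for some $p>1$.}
\medskip

The case $F=1$ is the openness conjecture of \cite{DK}. It is due to Favre and Jonsson \cite{FJ} for $n=2$, and to Berndtsson \cite{Ber} in general. In \cite{GZb}, Guan and Zhou bounded $p$ in terms of a generalized Bergman kernel. They also established a semicontinuity property and volume estimates for sublevel sets. Guan \cite{Guan} found the sharp bound for $p$. See \cite{Hiep,Lem,Tak} for other proofs and extensions.

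Jonsson and Musta\c{t}\u{a} \cite{JM12,JM14} reduced strong openness to a conjecture on valuations. Xu \cite{Xu} proved its weak form for $F=1$. Bao, Guan, Mi, Sun, Yuan and Zhou \cite{BGMSYZ} have recently proved it in full.

In these works the multiplier $F$ is holomorphic. The proofs rely on this, through the $\bar\partial$-equation, through the Noetherian property of holomorphic germs, or through valuations on their ring. The statement itself concerns only the size of $|F|$, which suggests the following question.

\begin{Question}\label{q}
Which regularity of $F$ is needed for strong openness, and can $p$ be chosen independently of $F$?
\end{Question}

\subsection{Strong openness with smooth multipliers}\label{sub:main}

No degree of differentiability works for all $\varphi$. Near $0\in\C$, take $\varphi=(k+1)\log|z|^2$ and $F=|z|^k/\log|z|$. Then $F$ is of class $C^k$, and $|F|^2e^{-p\varphi}$ is integrable for $p=1$ but for no $p>1$.

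For $q>0$ and a continuous germ $F$ at $x$, put
$$c^{F,q}_x(\varphi)=\sup\{c\geq0: |F|^qe^{-c\varphi}\text{ is integrable near }x\}.$$
Smooth multipliers produce exponents that holomorphic ones do not. In $\C^2$, take
\begin{equation}\label{eq:example}
\varphi=\log|z_1z_2(z_1-z_2)|^2,\qquad F=\operatorname{Im}(z_1\bar z_2).
\end{equation}
Then $c^{F,2}_0(\varphi)=4/3$, whereas no holomorphic germ has its exponent in $(1,5/3)$; see Section \ref{sec:discussion}. So the gaps between jumping numbers do not answer Question \ref{q}.

Our answer is the following.

\begin{Theorem}\label{t:main}
Let $U\Subset\Omega$ be open and let $q>0$. There exist $p>1$ and an integer $k$, depending only on $\varphi$, $U$ and $q$, with the following property. For every open $W\subset U$ and every $F\in C^k(W)$,
$$|F|^qe^{-\varphi}\in\Lloc(W)\quad\Longleftrightarrow\quad |F|^qe^{-p\varphi}\in\Lloc(W).$$
\end{Theorem}

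No condition is placed on the zero set of $F$, and $F$ may vanish to infinite order. Taking $q=1$ gives openness with respect to every smooth semipositive volume form on a complex manifold.

When $\varphi$ has analytic singularities, such statements follow from resolution of singularities, as in \cite{At}. Theorem \ref{t:main} shows that one modification still suffices for an arbitrary $\varphi$.

\begin{Corollary}\label{c:resolution}
Given $U$ and $q$, there exist a proper modification $\sigma$ of a neighborhood of $\overline U$, finitely many smooth divisors $E_i$ on its source, integers $l_i$ and $k$, and $p_0>1$, such that for every open $W\subset U$ and $F\in C^k(W)$ the following are equivalent:

$1)$ $|F|^qe^{-\varphi}\in\Lloc(W)$;

$2)$ for each $i$, all derivatives of $F\circ\sigma$ of order less than $l_i$ vanish on $E_i\cap\sigma^{-1}(W)$.

\noindent In that case, for compact sets $K\subset\operatorname{int}K'\subset K'\subset W$,
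$$\int_K|F|^qe^{-p_0\varphi}d\lambda_n\leq C\|F\|^q_{C^k(K')},$$
with $C$ independent of $F$. In particular, the smooth functions satisfying $1)$ form a closed ideal of $C^\infty(W)$.
\end{Corollary}

\begin{Corollary}\label{c:order}
Fix $q>0$ and a compact $K\subset\Omega$. The numbers $c^{F,q}_x(\varphi)$, for $x\in K$ and $F$ a smooth germ at $x$, form a well-ordered set.
\end{Corollary}

We deduce Theorem \ref{t:main} from a stronger statement about volumes. For a continuous function $F$ on $W$ and a compact $K\subset W$, put
$$V_K(t)=\int_{K\cap\{\varphi<-t\}}|F|^qd\lambda_n,\qquad M_K(t)=\lambda_n\big(K\cap\{|F|^q>e^{t+\varphi}\}\big).$$
Call $F$ \emph{admissible} if, for every compact $K\subset W$,
\begin{equation}\label{eq:adm}
\liminf_{t\to+\infty}e^tV_K(t)=0\qquad\text{or}\qquad\liminf_{t\to+\infty}e^tM_K(t)=0.
\end{equation}

\begin{Proposition}\label{p:main}
Given $U\Subset\Omega$ and $q>0$, there exist $p>1$ and $k$ such that $|F|^qe^{-p\varphi}\in\Lloc(W)$ for every open $W\subset U$ and every admissible $F\in C^k(W)$.
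\end{Proposition}

\subsection{A semicontinuity property with a smooth multiplier}

The next statement was proved by Pham \cite{Hiep} for holomorphic $F$ and $q=2$. Compare also the semicontinuity with a multiplier in \cite{GZb}.

\begin{Proposition}\label{p:semi}
Let $\varphi_j\leq\varphi$ be plurisubharmonic functions converging to $\varphi$ in $\Lloc(\Omega)$. Let $F\in C^\infty(\Omega)$ and $q>0$ satisfy $|F|^qe^{-\varphi}\in\Lloc(\Omega)$. Then on each compact set $|F|^qe^{-\varphi_j}$ is integrable for large $j$ and converges to $|F|^qe^{-\varphi}$ in $L^1$.
\end{Proposition}

\subsection{The conjectures of Demailly--Koll\'ar and Jonsson--Musta\c{t}\u{a} with a smooth multiplier}

The volume estimates conjectured in \cite{DK,JM14} were proved, for holomorphic multipliers, by Guan and Zhou (see \cite{GZb}). Both hold for smooth ones.

\begin{Theorem}\label{t:volume}
Let $F$ be smooth near $x\in\Omega$, let $q>0$, and suppose that $c=c_x^{F,q}(\varphi)$ is finite. For every small compact neighborhood $K$ of $x$,
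$$\liminf_{t\to+\infty}e^{ct}\int_{K\cap\{\varphi<-t\}}|F|^qd\lambda_n>0$$
and
$$\liminf_{t\to+\infty}e^{t}\lambda_n\big(K\cap\{c\varphi-q\log|F|<-t\}\big)>0.$$
\end{Theorem}

\subsection{Method and scope}

We use Demailly's approximation \cite{Dem92,DK} to pass to divisors, as in \cite{BFJ}. The step from a quasi-monomial valuation to a volume estimate follows \cite{FJ,JM14}. The use of an ultrapower goes back to de Fernex and Musta\c{t}\u{a} \cite{dFM}.

Two further points are needed for smooth multipliers. First, an induction on the dimension of the exceptional set reduces the problem to finite Taylor polynomials on transversal slices. Second, these polynomials mix holomorphic and antiholomorphic terms, so we must replace a limit valuation by a quasi-monomial one without creating cancellation among the terms.

The results have two limitations. The constants $p$ and $k$ come from a compactness argument, so we do not obtain numerical effectiveness in the sense of \cite{GZb,Guan}. The proof also rests on the preprint \cite{BGMSYZ}, stated as Theorem \ref{t:JM} below. That work uses holomorphic strong openness, so we do not give an independent proof of the holomorphic case.

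\section{Proof of strong openness with smooth multipliers}

We write $\theta=q/2$.

\subsection{Lemmas used to prove Proposition \ref{p:main}}

The three lemmas below are proved in Section \ref{sec:prep}.

Fix balls $\Omega_0\Subset\Omega_1\Subset\Omega$. For each integer $m\geq1$, choose a finite set $\mathcal G_m\subset\mathcal O(\Omega_1)$ of nonzero functions generating $\I(m\varphi)$ on $\Omega_1$. Scale them so that
$$\psi_m:=\frac1m\log\sum_{g\in\mathcal G_m}|g|^2\leq0\quad\text{on }\Omega_0.$$
Other local generators change $\psi_m$ by a locally bounded function.

\begin{Lemma}\label{l:approx}
On $\Omega_0$ we have $\varphi\leq\psi_m+C_m$ and $e^{m(\psi_m-\varphi)}\in\Lloc$. If $0<p<p'$ and $m\geq pp'/(p'-p)$, then every plurisubharmonic $\phi\not\equiv-\infty$ satisfies
\begin{equation}\label{eq:split}
e^{-p\phi}\leq e^{-p'\psi_m}+e^{m(\psi_m-\phi)}\quad\text{almost everywhere on }\Omega_0.
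\end{equation}
\end{Lemma}

Let $\sigma:Y\to\Omega'$ be a log resolution of $\I(m\varphi)$ over a domain $\Omega'\Subset\Omega$. Thus the pulled-back ideal and $\det D\sigma$ define divisors supported on one simple normal crossing divisor. For a component $E$ of it, put
$$a(E)=1+\ord_E\det D\sigma,\qquad b(E)=\frac1m\ord_E\I(m\varphi).$$
For $c>0$, let $l_c(E)$ be the least integer $l\geq0$ with $a(E)+\theta l>cb(E)$.

Let $W\Subset\Omega'$ be open and $F\in C^k(W)$. We say that $F$ \emph{vanishes to order $l$ along $E$} if the $(l-1)$-jet of $F\circ\sigma$ is zero at every point of $E\cap\sigma^{-1}(W)$.

Let $O$ be a nonempty open subset of $E\cap\sigma^{-1}(W)$ meeting no other component. We say that $F$ has \emph{exact order $l$ along $O$} if, at every point of $O$, the $(l-1)$-jet of $F\circ\sigma$ is zero and the $l$-jet is not.

\begin{Lemma}\label{l:res}
Let $h\not\equiv0$ be holomorphic on $\Omega'$.

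$1)$ Suppose that $F$ has exact order $l$ along $O\subset E$, and that $|h|^2|F|^qe^{-c\varphi}$ or $|h|^2|F|^qe^{-c\psi_m}$ is integrable near a point of $\sigma(O)$. Then
$$a(E)+\theta l+\ord_Eh>cb(E).$$

\noindent Assume now that $k\geq\sum l_c(E)$, the sum being over the components meeting $\sigma^{-1}(\overline W)$.

$2)$ For each $E$, either $F$ vanishes to order $l_c(E)$ along $E$, or $F$ has exact order $l$ along some $O\subset E$ with $a(E)+\theta l\leq cb(E)$.

$3)$ Suppose that for each $E$ meeting $\sigma^{-1}(W)$, either $F$ vanishes to order $l_c(E)$ along $E$, or $\ord_Eh\geq cb(E)$. Then, for compact sets $K\subset\operatorname{int}K'\subset K'\subset W$,
$$\int_K|h|^2|F|^qe^{-c\psi_m}d\lambda_n\leq C\|F\|^q_{C^k(K')}.$$
\end{Lemma}

The third lemma is the main step. It turns a sequence of nearly critical divisors into an exactly critical family of sets on one slice. Write $\C^n=\C^r\times\C^d$ with $r\geq1$, and let $y$ be the coordinate on $\C^r$. For $x\in\C^n$, put $g^x(y)=g(x+(y,0))$.\begin{Lemma}\label{l:limit}
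Let $K\subset\Omega_0$ be a closed polydisc and let $\kappa>0$. Suppose that for each large $j$ we are given:
\begin{itemize}
\item a point $x_j\in K$, a real number $\gamma_j$, and integers $a_j\geq1$ and $l_j\geq0$;
\item a germ $G_j$ of class $C^j$ at $0\in\C^r$;
\item a holomorphic germ $\tau_j:(\C^r,0)\to(\C^r,0)$ with $\det D\tau_j=u_1^{a_j-1}\cdot\text{unit}$.
\end{itemize}
Put $v_j(f)=a_j^{-1}\ord_{u_1}(f\circ\tau_j)$. Assume that $(\gamma_j)$ is bounded and that:

$(a)$ $v_j(y_i)\geq\kappa$ for $1\leq i\leq r$;

$(b)$ $v_j(g^{x_j})\geq m\gamma_j-1$ for all $m$ and all $g\in\mathcal G_m$;

$(c)$ $G_j(\tau_j(u_1,0))$ is not $o(|u_1|^{l_j})$ as $u_1\to0$, and $1+\theta l_j/a_j\leq\gamma_j+\varepsilon_j$ with $\varepsilon_j\to0$.

Then there are an index $j$, numbers $A>0$, $\omega\geq0$ and $\gamma\geq A+\theta\omega$, weights $\alpha_1,\dots,\alpha_r\geq0$, a holomorphic map $\mu$ to $\C^r$ defined near a closed polydisc $P\subset\C^r$ centered at $0$, and a compact $P'\subset P$, with the following properties. The maps
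$$\mu_t(u)=\mu(e^{-t\alpha_1}u_1,\dots,e^{-t\alpha_r}u_r)$$
tend to $0$ uniformly on $P$. For some $\delta>0$ and all large real $t$,
\begin{align}
|g^{x_j}\circ\mu_t|&\leq C_ge^{-(m\gamma-1)t}\quad\text{on }P,\text{ for all }m\text{ and }g\in\mathcal G_m,\label{eq:L1}\\
|G_j\circ\mu_t|&\geq\delta e^{-\omega t}\quad\text{on }P',\label{eq:L2}\\
\lambda_r(\mu_t(P'))&\geq\delta e^{-2At}.\label{eq:L3}
\end{align}
\end{Lemma}

\subsection{Proof of Proposition \ref{p:main}}

Since $\overline U$ is compact, it suffices to work near one point $o\in\Omega_0$. For $-1\leq d\leq n-1$, consider the following assertion.

\medskip
$H(d)$: \emph{there are a neighborhood $U_d\subset\Omega_0$ of $o$, an analytic set $Z\subset U_d$ of dimension at most $d$, a number $p>1$ and an integer $k$, such that $|F|^qe^{-p\varphi}\in\Lloc(W\setminus Z)$ for every open $W\subset U_d$ and every admissible $F\in C^k(W)$.}
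\medskip

Assertion $H(n-1)$ holds with $p=2$ and $Z$ the zero set of $\I(2\varphi)$. We need $H(-1)$, in which $Z$ is empty. So we assume $H(d)$ for some $d\geq0$ and prove $H(d-1)$.

Put $r=n-d$. Choose linear coordinates and a polydisc $\Omega'\Subset U_d$ centered at $o$ such that the projection $\pi:\C^r\times\C^d\to\C^d$ has discrete fibers on $Z\cap\Omega'$. Let $\Delta\Subset\Omega'$ be a smaller polydisc centered at $o$, and put $K=\overline\Delta$. Let $\mathcal H$ be a finite set of nonzero generators of the ideal sheaf of $Z$ on $\Omega'$. All resolutions below are taken over $\Omega'$, and we consider only components meeting the preimage of $K$.

\medskip
\emph{Step 1: a uniform estimate near $Z$.} Fix $p_*\in(1,p)$. We claim that there are integers $N\geq1$ and $k_*$ such that
\begin{equation}\label{eq:loj}
|h|^{2N}|F|^qe^{-p_*\varphi}\in\Lloc(W)\qquad(h\in\mathcal H)
\end{equation}
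for every open $W\subset\Delta$ and every admissible $F\in C^{k_*}(W)$.

Choose $m\geq p_*p/(p-p_*)$ and a log resolution $\sigma$ of $\I(m\varphi)$. Take $k_*\geq\max\{k,\sum l_p(E)\}$ and $N\geq p\max b(E)$.

If $\sigma(E)\subset Z$, then $\ord_Eh^N\geq pb(E)$. Otherwise $E\setminus\sigma^{-1}(Z)$ is dense in $E$. In that case $H(d)$ and parts $1)$ and $2)$ of Lemma \ref{l:res} show that $F$ vanishes to order $l_p(E)$ along $E$. Part $3)$ now gives $|h|^{2N}|F|^qe^{-p\psi_m}\in\Lloc(W)$, and Lemma \ref{l:approx} gives \eqref{eq:loj}.

\medskip
\emph{Step 2: nearly critical divisors.} Put $p_j=1+1/j$ and $p_j'=1+2/j$, for $j$ so large that $p_j'\leq(1+p_*)/2$. Choose $m_j\geq p_jp_j'/(p_j'-p_j)$ and a log resolution $\sigma_j$ of $\I(m_j\varphi)$. Let $Z_j$ be the union of those sets $\sigma_j(E)$ that have dimension less than $d$. Take $k_j\geq\max\{j,k_*,\sum l_{p_j'}(E)\}$.

Suppose that $H(d-1)$ is false. Then for every such $j$ there are an open $W_j\subset\Delta$ and an admissible $F_j\in C^{k_j}(W_j)$ with
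$$|F_j|^qe^{-p_j\varphi}\notin\Lloc(W_j\setminus Z_j).$$
By Lemma \ref{l:approx}, the same is true of $|F_j|^qe^{-p_j'\psi_{m_j}}$. Apply Lemma \ref{l:res} on $W_j\setminus Z_j$. It gives a component $E_j$ and an open set $O_j\subset E_j$, with $\sigma_j(O_j)\subset W_j\setminus Z_j$, along which $F_j$ has exact order $l_j$ and
\begin{equation}\label{eq:near}
a_j+\theta l_j\leq p_j'b_j,\qquad\text{where }a_j=a(E_j),\ b_j=b(E_j).
\end{equation}

Put $\gamma_j=b_j/a_j$. We apply part $1)$ of Lemma \ref{l:res} three times.

By Skoda's theorem, $e^{-\varepsilon\varphi}$ is integrable near $K$ for some $\varepsilon>0$. Hence $\gamma_j<1/\varepsilon$.

For $g\in\mathcal G_m$, the function $|g|^2e^{-m\varphi}$ is locally integrable. Hence
\begin{equation}\label{eq:gen}
\ord_{E_j}g>mb_j-a_j.
\end{equation}

Finally, \eqref{eq:loj} and \eqref{eq:near} give $N\ord_{E_j}h>(p_*-p_j')b_j\geq(p_*-p_j')a_j/p_j'$. So there is $\kappa>0$, independent of $j$, with
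\begin{equation}\label{eq:kappa}
\ord_{E_j}h\geq\kappa a_j\qquad(h\in\mathcal H).
\end{equation}
In particular $\sigma_j(E_j)\subset Z$. This image is not contained in $Z_j$, so it has dimension $d$. It is therefore an irreducible component of $Z\cap\Omega'$, and $\pi\circ\sigma_j$ has generic rank $d$ on $E_j$.

\medskip
\emph{Step 3: slices.} Shrink $O_j$ so that the following conditions hold:
\begin{itemize}
\item $\pi\circ\sigma_j$ is a submersion on $O_j$;
\item near each point of $\sigma_j(O_j)$, the set $Z$ is a holomorphic graph over $\C^d$;
\item $\sigma_j(O_j)$ lies in the interior of a compact set $K_j\subset W_j$.
\end{itemize}
One of the two lower limits in \eqref{eq:adm} vanishes for $F_j$ and $K_j$. By Fubini's theorem and Fatou's lemma, the corresponding lower limit, computed with $\lambda_r$ on $K_j\cap\pi^{-1}(s)$, vanishes for almost every $s\in\C^d$. Since $\pi\circ\sigma_j$ is open on $O_j$, we can choose $e_j\in O_j$ such that it vanishes on the slice through $x_j=\sigma_j(e_j)$. When $d=0$, the slice is the whole space.

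Take local coordinates $(u,s)\in\C^r\times\C^d$ at $e_j$ with $E_j=\{u_1=0\}$ and $s=\pi\circ\sigma_j-\pi(x_j)$. Define $\tau_j$ by
$$\sigma_j(u,0)=x_j+(\tau_j(u),0),$$
and put $G_j=F_j^{x_j}$. The Jacobian matrix of $\sigma_j$ is block triangular, so $\det D\tau_j=u_1^{a_j-1}\cdot\text{unit}$.

We check the hypotheses of Lemma \ref{l:limit}. Since $Z$ is a graph near $x_j$, each $y_i$ is the restriction to the slice of a germ in the ideal of $Z$. Thus \eqref{eq:kappa} gives $(a)$. Inequality \eqref{eq:gen} gives $(b)$. The nonzero $l_j$-jet of $F_j\circ\sigma_j$ at $e_j$ is a homogeneous polynomial in $u_1,\bar u_1$, because all lower jets vanish along $O_j$. Together with \eqref{eq:near}, this gives $(c)$.

\medskip
\emph{Step 4: the contradiction.} Take $j$ and the other data provided by Lemma \ref{l:limit}. For large $t$, put
$$\chi(t)=\sup_P\varphi^{x_j}\circ\mu_t.$$
The supremum of a plurisubharmonic function on a polydisc is convex in the logarithms of the radii. So $\chi$ is convex or identically $-\infty$. By Lemma \ref{l:approx} and \eqref{eq:L1},
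$$\chi(t)\leq C_m'-2(\gamma-1/m)t\qquad\text{for every }m.$$
Hence $\chi(t)+2\gamma t$ has asymptotic slope at most $0$ and is nonincreasing. That is, $\chi(t)\leq C-2\gamma t$.

For large $t$, the set $S_t=x_j+(\mu_t(P'),0)$ lies in $K_j$ and in the chosen slice. By \eqref{eq:L2}, \eqref{eq:L3} and $\gamma\geq A+\theta\omega$, there is $\delta'>0$ such that
$$S_t\subset\{\varphi\leq C-2\gamma t\},\qquad\int_{S_t}|F_j|^qd\lambda_r\geq\delta'e^{-2\gamma t},$$
and
$$S_t\subset\{|F_j|^q\geq\delta'e^{2At+\varphi}\},\qquad\lambda_r(S_t)\geq\delta'e^{-2At}.$$
Here $\gamma$ and $A$ are positive, and $t$ is any large real number. So both lower limits in \eqref{eq:adm}, computed on the slice, are positive. This contradicts the choice of $e_j$.

Thus $H(d-1)$ holds, and Proposition \ref{p:main} follows by induction. \qed

\subsection{Proof of Theorem \ref{t:main}}

If $|F|^qe^{-\varphi}\in\Lloc(W)$, then
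$$e^tV_K(t)\leq\int_{K\cap\{\varphi<-t\}}|F|^qe^{-\varphi}d\lambda_n\longrightarrow0.$$
So $F$ is admissible, and Proposition \ref{p:main} applies. The converse holds because $\varphi$ is locally bounded above. \qed

\subsection{Proofs of Corollaries \ref{c:resolution} and \ref{c:order}}

Take $p$ from Theorem \ref{t:main}, and choose $p_0\in(1,p)$ and $m\geq p_0p/(p-p_0)$. Let $\sigma$ be a log resolution of $\I(m\varphi)$ over a neighborhood of $\overline U$. Let $E_i$ be the components meeting $\sigma^{-1}(\overline U)$, put $l_i=l_p(E_i)$, and increase $k$ so that $k\geq\sum l_i$.

Condition $1)$ of Corollary \ref{c:resolution} gives $|F|^qe^{-p\varphi}\in\Lloc(W)$. Parts $1)$ and $2)$ of Lemma \ref{l:res} then give condition $2)$. Conversely, condition $2)$, part $3)$ of Lemma \ref{l:res} and \eqref{eq:split} give the stated estimate, and hence condition $1)$. Since condition $2)$ is closed in the $C^k$ topology, the ideal is closed.

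For Corollary \ref{c:order}, apply Theorem \ref{t:main} to $c\varphi$, with $c>0$, on a neighborhood of $K$. It shows that none of the exponents lies in $(c,pc)$, for some $p=p(c)>1$. By Skoda's theorem they are also bounded below by a positive number. So they contain no strictly decreasing sequence. \qed

\section{Proof of the semicontinuity property}

We use the holomorphic case \cite[Main Theorem]{Hiep}. It states that if $\phi_j\leq\phi$ are plurisubharmonic and converge to $\phi$ in $L^1$, and $g$ is holomorphic with $|g|^2e^{-\phi}$ integrable, then $|g|^2e^{-\phi_j}\to|g|^2e^{-\phi}$ in $L^1$ on relatively compact subsets.

Proposition \ref{p:semi} is local, so we work on $\Omega_0$. By Theorem \ref{t:main} there is $p>1$ with $|F|^qe^{-p\varphi}\in\Lloc(\Omega_0)$. Take $m\geq p/(p-1)$. Inequality \eqref{eq:split} gives
$$|F|^qe^{-\varphi_j}\leq|F|^qe^{-p\psi_m}+C\sum_{g\in\mathcal G_m}|g|^2e^{-m\varphi_j}.$$
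The first term on the right is locally integrable by Lemma \ref{l:approx}. The second converges in $L^1$ on compact sets by the holomorphic case. Every subsequence of $(\varphi_j)$ has a further subsequence converging almost everywhere. The generalized dominated convergence theorem therefore proves Proposition \ref{p:semi}. \qed

\section{Proof of the volume estimates}

In Theorem \ref{t:volume} we have $c>0$, by Skoda's theorem. Suppose that one of the two lower limits vanishes. Then $F$ is admissible on $\operatorname{int}K$ for the weight $c\varphi$. By Proposition \ref{p:main}, $|F|^qe^{-pc\varphi}$ is integrable near $x$ for some $p>1$. This contradicts the definition of $c$. \qed

\section{Proofs of preparatory results}\label{sec:prep}

\subsection{Proof of Lemma \ref{l:approx}}

The first two assertions are Demailly's \cite{Dem92,DK}; we recall the argument.

By Cartan's Theorem B and the open mapping theorem, every $f\in\mathcal O(\Omega_1)$ with $\int_{\Omega_1}|f|^2e^{-m\varphi}d\lambda_n\leq1$ satisfies $|f|^2\leq Ce^{m\psi_m}$ on $\Omega_0$. By the Ohsawa--Takegoshi theorem, for each $x\in\Omega_0$ there is such an $f$ with $|f(x)|^2\geq C^{-1}e^{m\varphi(x)}$. This gives $\varphi\leq\psi_m+C_m$. The integrability of $e^{m(\psi_m-\varphi)}$ holds by the choice of $\mathcal G_m$.

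Inequality \eqref{eq:split} is clear where $p\phi\geq p'\psi_m$. Elsewhere $\phi<0$, and
$$m(\psi_m-\phi)\geq-m(1-p/p')\phi\geq-p\phi.\qed$$

\subsection{Proof of Lemma \ref{l:res}}

For $1)$, it suffices to treat $\psi_m$, since $e^{-c\psi_m}\leq Ce^{-c\varphi}$. Choose a point of $O$ over the region of integrability at which $h\circ\sigma=u_1^{\ord_Eh}\cdot\text{unit}$, where $E=\{u_1=0\}$.

The lower jets of $F\circ\sigma$ vanish along $O$, so its $l$-jet there is a nonzero homogeneous polynomial in $u_1,\bar u_1$. Hence $|F\circ\sigma|\geq\delta|u_1|^l$ when $u_1$ lies in a small sector and the other coordinates are near those of the point. On this set the pulled-back density is at least a constant times
$$|u_1|^{2(a(E)-1+\theta l+\ord_Eh-cb(E))}.$$
Its integrability gives the inequality.

For $2)$, suppose that $F$ does not vanish to order $l_c(E)$ along $E$. Let $l<l_c(E)$ be the least integer such that the $l$-jet is nonzero somewhere on $E\cap\sigma^{-1}(W)$. It is then nonzero on an open subset, and we remove the other components from that subset.

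For $3)$, use coordinates in which the components are $\{u_i=0\}$. Suppose that $F$ vanishes to order $l_i$ along $\{u_i=0\}$, for $i$ in some set. Apply Taylor's formula with integral remainder successively in these variables. Tangential derivatives preserve the vanishing of normal derivatives along the remaining components, so
$$|F\circ\sigma|\leq C\|F\|_{C^k(K')}\prod_i|u_i|^{l_i}.$$
The pulled-back density is thus bounded by $C\|F\|^q_{C^k(K')}$ times a product of powers of the $|u_i|$, each with exponent greater than $-2$. Since $\sigma$ is proper, the estimate follows. \qed

\subsection{A lemma on quasi-monomial valuations}

We use the log discrepancy $A$ and the terminology of \cite{JM12}. For a graded sequence of ideals, $w(\mathfrak a_\bullet)=\inf_m w(\mathfrak a_m)/m$. The following is the weak form of the Jonsson--Musta\c{t}\u{a} conjecture, for local rings.

\begin{Theorem}[{\cite[Corollary 1.8]{BGMSYZ}}]\label{t:JM}
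Let $R$ be an excellent regular local $\mathbb Q$-algebra, $\mathfrak q\subset R$ a nonzero ideal, and $\mathfrak a_\bullet$ a graded sequence of ideals. Consider
$$\inf_w\frac{A_R(w)+w(\mathfrak q)}{w(\mathfrak a_\bullet)},$$
over the real valuations $w$ that are nonnegative on $R$ and have $w(\mathfrak a_\bullet)>0$. If this infimum is positive and finite, then it is attained by a quasi-monomial valuation.
\end{Theorem}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Valuations on $\Bbbk(y)=\Bbbk(y_1,\dots,y_r)$ are assumed trivial on $\Bbbk$, and $A$ denotes the log discrepancy over $\mathbb A^r_\Bbbk$. Nonzero polynomials $f_1,\dots,f_D$ are \emph{adapted} to $v$ if
$$v\Big(\sum c_if_i\Big)=\min\{v(f_i):c_i\neq0\}\qquad\text{for all }(c_i)\in\Bbbk^D\setminus\{0\}.$$

\begin{Lemma}\label{l:dom}
Let $v$ be a real valuation on $\Bbbk(y)$ centered at the origin, with $A(v)<\infty$. Let $f_1,\dots,f_D$ be adapted to $v$, and let $f$ be a nonzero polynomial. There is a quasi-monomial valuation $w$ such that $w\geq v$ on $\Bbbk[y]$, the $f_i$ are adapted to $w$, and
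$$A(w)+\theta w(f)\leq A(v)+\theta v(f).$$
\end{Lemma}

\begin{proof}
Take a proper birational morphism $X\to\mathbb A^r_\Bbbk$, with $X$ smooth, on which all the ideals $(f_i,f_l)$ are locally principal. Let $(R,\mathfrak m)$ be the local ring of $X$ at the center of $v$.

In $R$, one of any two of the $f_i$ divides the other. Consider a nonzero combination $\sum c_if_i$, and let $f_{i_0}$ have the least $v$-value among its terms. Then $f_{i_0}$ divides every term. The quotient $\sum c_if_i/f_{i_0}$ has $v$-value zero, so it is a unit of $R$. Hence the $f_i$ are adapted to every valuation that is nonnegative on $R$.

Let $J\in R$ be a local equation of the relative canonical divisor of $X$ over $\mathbb A^r_\Bbbk$. Then $A(w)=A_R(w)+w(J)$ for valuations centered at $\mathfrak m$; see \cite[Section 5]{JM12}. Choose an integer $N\geq\theta$, and put
$$\mathfrak a_m=\{g\in R:v(g)\geq m\},\qquad\mathfrak q=(Jf^N).$$

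The infimum in Theorem \ref{t:JM} is at most $A(v)+Nv(f)$, since $v(\mathfrak a_\bullet)\geq1$. It is positive, since $w(\mathfrak a_\bullet)\leq w(\mathfrak m)/v(\mathfrak m)$ and $A_R(w)\geq w(\mathfrak m)$. Let $w$ be a quasi-monomial valuation attaining it, scaled so that $w(\mathfrak a_\bullet)=1$.

For $g\in R$ we have $g^s\in\mathfrak a_{\lfloor sv(g)\rfloor}$. Letting $s\to\infty$ gives $w\geq v$ on $R$. In particular $w$ is centered at $\mathfrak m$, and
$$A(w)+Nw(f)\leq A(v)+Nv(f).$$
As $w(f)\geq v(f)$, we may replace $N$ by $\theta$. Finally, $w$ is an Abhyankar valuation over $\Bbbk$, so it is quasi-monomial over $\mathbb A^r_\Bbbk$ by \cite[Proposition 3.7]{JM12}.
\end{proof}

\subsection{Proof of Lemma \ref{l:limit}}

Fix a nonprincipal ultrafilter on the set of indices. A property holds for \emph{most} $j$ if it holds on a set of the ultrafilter, and limits in $j$ are taken along the ultrafilter. Let $\Bbbk$ be the corresponding ultrapower of $\C$, which is an algebraically closed field. Put $\gamma=\lim\gamma_j$. By $(c)$, we have $\gamma\geq1$.

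\medskip
\emph{Step 1: the limit valuation.} Let $t_1,\dots,t_r\in\C(y)$ have nonzero Jacobian determinant $J(t)$. The pull-back of $dt_1/t_1\wedge\dots\wedge dt_r/t_r$ by $\tau_j$ has at most a simple pole along $\{u_1=0\}$. Therefore
\begin{equation}\label{eq:jac}
\sum_{i=1}^rv_j(t_i)-v_j(J(t))\leq1.
\end{equation}
Take $t_i=f$ and $t_l=y_l$ for $l\neq i$. This gives $v_j(f)\leq1+v_j(\partial f/\partial y_i)$ whenever the derivative is nonzero. By induction, $v_j(f)\leq\deg f$ for every nonzero polynomial $f$.

A polynomial $f\in\Bbbk[y]$ is represented by complex polynomials $f_{(j)}$ of bounded degree. So $v(f)=\lim v_j(f_{(j)})$ defines a real valuation on $\Bbbk(y)$. It satisfies $v(y_i)\geq\kappa$, and \eqref{eq:jac} holds for $v$ as well.

By definition, $A(v)$ is the supremum of $v(K_{X/\mathbb A^r}+B)$ over the log-smooth pairs $(X,B)$ over $\mathbb A^r_\Bbbk$. Given such a pair, choose regular functions $t_1,\dots,t_r$ at the center of $v$ whose differentials generate the cotangent sheaf, and which include local equations of the components of $B$ there. Then $1/J(t)$ is a local equation of $K_{X/\mathbb A^r}$. Hence \eqref{eq:jac} gives
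\begin{equation}\label{eq:A}
A(v)\leq1.
\end{equation}

For $g\in\mathcal G_m$, the Taylor series of the germs $g^{x_j}$ define an element $g^*\in\Bbbk[[y]]$. Let $g^*_{<L}$ be its part of degree less than $L$. By $(a)$ and $(b)$,
\begin{equation}\label{eq:trunc}
v(g^*_{<L})\geq\min\{m\gamma-1,\ L\kappa\}.
\end{equation}

\medskip
\emph{Step 2: expansion of the smooth germs.} Choose an integer $M$ with $M\kappa>\gamma/\theta$. The valuation $v$ filters the finite-dimensional space of polynomials of degree less than $M$ by subspaces. So this space has a basis $f_1,\dots,f_D$ adapted to $v$.

For most $j$, the representatives $f_{i,(j)}$ form a basis over $\C$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
G_j(y)=\sum_{(i,l)\in S}c_{il}^{(j)}f_{i,(j)}(y)\overline{f_{l,(j)}(y)}+O(|y|^M),\qquad c_{il}^{(j)}\neq0.
\end{equation}
There are finitely many possibilities for the index set $S$, so it is the same for most $j$. Substitute $y=\tau_j(u_1,0)$. By $(a)$ and $(c)$,
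$$\min\Big\{M\kappa,\ \min_{(i,l)\in S}\big(v_j(f_{i,(j)})+v_j(f_{l,(j)})\big)\Big\}\leq\frac{l_j}{a_j}.$$
Since $\lim l_j/a_j\leq(\gamma-1)/\theta<M\kappa$, some pair $(i_0,l_0)\in S$ satisfies
$$1+\theta v(f_{i_0}f_{l_0})\leq\gamma.$$

Apply Lemma \ref{l:dom} with $f=f_{i_0}f_{l_0}$, and let $w$ be the resulting valuation. Put $A=A(w)>0$ and $\omega=\min_{(i,l)\in S}w(f_if_l)$. By \eqref{eq:A},
\begin{equation}\label{eq:crit}
A+\theta\omega\leq\gamma,\qquad\text{and in particular}\qquad\omega<M\kappa.
\end{equation}

\medskip
\emph{Step 3: a monomial chart.} The valuation $w$ is monomial at the generic point of a stratum of a log-smooth pair over $\mathbb A^r_\Bbbk$. Choose a general closed point of this stratum. Choose local parameters $u_1,\dots,u_r$ there such that $u_1,\dots,u_s$ define the components containing the stratum. Put $\alpha_i=w(u_i)>0$ for $i\leq s$, and $\alpha_i=0$ for $i>s$.

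Expanding $y$ at this point gives $\mu^*\in\Bbbk[[u]]^r$ with $\mu^*(0)=0$. Give the monomial $u^\beta$ the weight $\langle\alpha,\beta\rangle$. The \emph{weight} of a series is the least weight of its nonzero terms. Then $w(f)$ is the weight of $f\circ\mu^*$ for every polynomial $f$. Moreover,
\begin{equation}\label{eq:det}
\det D\mu^*=u^\nu\cdot\text{unit},\qquad A=\sum_i\alpha_i(\nu_i+1).
\end{equation}

We record three consequences.
\begin{itemize}
\item Each component of $\mu^*$ has weight at least $\kappa$, since $w\geq v$.
\item For $g\in\mathcal G_m$, the series $g^*\circ\mu^*$ has weight at least $m\gamma-1$. This follows from $w\geq v$ and \eqref{eq:trunc}, with $L$ large.
\item The parts $L_i^*$ of lowest weight of the series $f_i\circ\mu^*$ are linearly independent over $\Bbbk$, since the $f_i$ are adapted to $w$.
\end{itemize}

The map $u$ is \'etale at the chosen point. So $\mu^*$ consists of $r$ components of the formal solution $T(u)$, with $T(0)=0$, of a polynomial system
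\begin{equation}\label{eq:etale}
\Phi(u,T)=0,\qquad\Phi(0,0)=0,\qquad\det\frac{\partial\Phi}{\partial T}(0,0)\neq0.
\end{equation}
Let $R_0\subset\Bbbk$ be a finitely generated $\C$-algebra containing the coefficients of $\Phi$ and of the $f_i$, and the inverse of this determinant. All coefficients of $\mu^*$ lie in $R_0$.

\medskip
\emph{Step 4: return to one index.} The algebra $R_0$ is finitely presented. So for most $j$ there are $\C$-algebra homomorphisms $\rho_j:R_0\to\C$ such that each $\xi\in R_0$ is represented by the sequence $(\rho_j(\xi))$. By \eqref{eq:etale} and the implicit function theorem, $\mu_{(j)}=\rho_j(\mu^*)$ is convergent.

We need a single index that works for all $m$ at once. By Frisch's theorem \cite{Fr}, the ring $\mathcal O(K)$ of holomorphic germs along the closed polydisc $K$ is Noetherian. Hence so is $\mathcal B=\mathcal O(K)\otimes_\C R_0$. The homomorphisms
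$$\eta_j:\mathcal B\to\C,\qquad g\otimes\xi\mapsto g(x_j)\rho_j(\xi),$$
define a homomorphism $\eta:\mathcal B\to\Bbbk$. Its kernel is finitely generated. Therefore, for most $j$, the map $\eta_j$ vanishes on the whole of $\ker\eta$.

For $g\in\mathcal G_m$, consider
$$\sum_\beta\frac{\partial_y^\beta g}{\beta!}\otimes(\mu^*)^\beta\in\mathcal B[[u]].$$
Its image under $\eta$ is $g^*\circ\mu^*$, and its image under $\eta_j$ is $g^{x_j}\circ\mu_{(j)}$. By Step 3, its coefficients of weight less than $m\gamma-1$ lie in $\ker\eta$. So for most $j$ we have:

\smallskip
(i) for all $m$ and all $g\in\mathcal G_m$, the series $g^{x_j}\circ\mu_{(j)}$ has weight at least $m\gamma-1$.
\smallskip

Coefficients that vanish in $R_0$ vanish under every $\rho_j$. Finitely many nonzero elements of $R_0$ stay nonzero under $\rho_j$ for most $j$. Apply this to the constant term of the unit in \eqref{eq:det}, and to a nonzero $D\times D$ minor of the coefficients of the $L_i^*$. For most $j$ we obtain:

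\smallskip
(ii) the components of $\mu_{(j)}$ have weight at least $\kappa$, and $\det D\mu_{(j)}=u^\nu\cdot\text{unit}$;

(iii) $f_{i,(j)}\circ\mu_{(j)}$ has weight $w(f_i)$, and the parts $L_i$ of lowest weight of these series are linearly independent over $\C$.
\smallskip

Fix $j$ for which (i)--(iii) and \eqref{eq:taylor} hold, and put $\mu=\mu_{(j)}$.

\medskip
\emph{Step 5: the estimates.} Take a closed polydisc $P$ so small that, on a neighborhood of $P$, the map $\mu$ is defined, $x_j+(\mu,0)$ takes values in $\Omega_0$, the unit in (ii) has no zero, and $\partial\Phi/\partial T$ remains invertible after specialization. The Taylor series in (i)--(iii) converge absolutely on $P$. Hence (i) gives \eqref{eq:L1}, and (ii) gives $|\mu_t|\leq Ce^{-\kappa t}$ on $P$.

By (iii), \eqref{eq:taylor} and $\omega<M\kappa$, we have, uniformly on $P$,
$$e^{\omega t}\,G_j\circ\mu_t\longrightarrow H:=\sum_{(i,l)\in S,\ w(f_if_l)=\omega}c^{(j)}_{il}L_i\overline{L_l}.$$
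The $L_i$ are linearly independent holomorphic functions. By polarization, the products $L_i\overline{L_l}$ are linearly independent too. Thus $H\not\equiv0$. Choose a closed ball $P'\subset P$ on which $H$ and $u_1\cdots u_r$ have no zero. Then \eqref{eq:L2} holds.

By (ii) and \eqref{eq:det}, $|\det D\mu_t|\geq\delta_1e^{-At}$ on $P'$, for some $\delta_1>0$. The preimages of a point under $\mu$ at which $\det D\mu\neq0$ give nondegenerate solutions of a polynomial system of bounded degree, by \eqref{eq:etale}. B\'ezout's theorem bounds their number independently of the point. The change of variables formula now gives \eqref{eq:L3}. Together with \eqref{eq:crit}, this proves Lemma \ref{l:limit}. \qed

\section{Discussion of example \eqref{eq:example}}\label{sec:discussion}

Put $g=z_1z_2(z_1-z_2)$, so that $\varphi=\log|g|^2$. The function $F=\operatorname{Im}(z_1\bar z_2)$ vanishes on the three lines $\{g=0\}$. On the unit sphere, $|g|$ is comparable to the distance to these lines, and $|F|\leq C|g|$. So $|F|^2|g|^{-2c}$ is integrable on the sphere for $c<2$. The radial integral is $\int_0^1\varrho^{7-6c}d\varrho$. Hence $c_0^{F,2}(\varphi)=4/3$.

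A holomorphic germ $f$ with $c_0^{f,2}(\varphi)>1$ is divisible by $g$. Since $|g|^{-2c}$ is integrable for $c<2/3$, such a germ has $c_0^{f,2}(\varphi)\geq5/3$.

Finally, $\I(\varphi)=(g)$, while $F$ vanishes only to order two at the origin. So the ideal in Corollary \ref{c:resolution} can be strictly larger than the ideal of smooth functions generated by $\I(\varphi)$ and its conjugate.

\end{document}
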